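\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat\section{}{}{0pt}{\Large\scshape\filcenter\thesection{} - }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\al}{\alpha}
\newcommand{\ee}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}

\title{Monotone Mean Field Games of Controls:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

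\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kobeissi's well-posedness theorem for second-order
Mean Field Games of Controls on $\RR^d$ with a monotone Lagrangian of power growth.
An equilibrium with bounded controls is obtained from one application of Ky Fan's lemma.
Translating optimal trajectories then shows that a large enough bound is never active.
For general drifts, the original argument relies on two properties of a transformed
Lagrangian which do not follow from its hypotheses. We state them, and show by
counterexamples that the theorem is false without either of them.
\end{abstract}

\section{Introduction}

Mean Field Games \cite{LL,HMC} describe Nash equilibria among a continuum of identical agents.
In a Mean Field Game of Controls (MFGC), each agent reacts to the joint law $\mu_\al(t)$
of the states and controls, and not only to the law $m(t)$ of the states.
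Given $T,\nu>0$, an agent moves according to
\[
dX_t=b(t,X_t,\al_t,\mu_\al(t))\,dt+\sqrt{2\nu}\,dW_t,\qquad X_0\sim m_0,
\]
and minimizes the expectation of
$\int_0^T[L(t,X_t,\al_t,\mu_\al(t))+f(t,X_t,m(t))]\,dt+g(X_T,m(T))$.
The Hamiltonian of this problem is
\begin{equation}\label{eq:H}
H(t,x,p,\mu_\al)=\sup_{\al\in\RR^d}\ -p\cdot b(t,x,\al,\mu_\al)-L(t,x,\al,\mu_\al).
\end{equation}
Let $\mu_b(t)$ be the joint law of states and drifts, and let $\al^*$ be the map which
recovers the control from the drift. Equilibria are described by the following system
on $[0,T]\times\RR^d$:
\begin{subequations}\label{eq:MFGC}
\begin{align}
&-\partial_tu-\nu\Delta u+H(t,x,\nabla u,\mu_\al(t))=f(t,x,m(t)),\label{eq:HJB}\\
&\partial_tm-\nu\Delta m-\divo\big(H_p(t,x,\nabla u,\mu_\al(t))\,m\big)=0,\label{eq:FP}\\
&\mu_\al(t)=\big[(x,v)\mapsto(x,\al^*(t,x,v,\mu_b(t)))\big]\#\mu_b(t),\label{eq:mua}\\
&\mu_b(t)=\big(\Id,-H_p(t,\cdot,\nabla u(t,\cdot),\mu_\al(t))\big)\#m(t),\label{eq:mub}\\
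&u(T,\cdot)=g(\cdot,m(T)),\qquad m(0)=m_0.\label{eq:BC}
\end{align}
\end{subequations}
When $b=\al$ the two joint laws coincide, and we denote them by $\mu$.

Kobeissi \cite{K} studied this system for Lagrangians which are monotone in the sense of
Lasry and Lions and grow like any power larger than one.
His existence proof solves \eqref{eq:mub} at each time by the Leray--Schauder theorem,
and bounds $\nabla u$ by a Bernstein argument. It then applies the Leray--Schauder theorem
again on a torus, and lets the size of the torus tend to infinity.

We work instead with the whole flow $t\mapsto\mu(t)$ as the only unknown.
The Fokker--Planck equation is a \emph{linear} constraint on this flow. Hence the flows
with controls in a ball form a compact convex set, on which the equilibrium
condition is a variational inequality. The Lagrangian part of this inequality is monotone and
the rest is continuous, so it can be solved in a few lines.
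Relation \eqref{eq:mub} then comes out as an optimality condition.

\subsection*{Related works}
Earlier existence results for monotone MFGC are \cite{CL} and \cite[Section 4.6]{CD}.
The Leray--Schauder scheme of \cite{K} is also the one followed in \cite{GMB,GMR}.
More regularity is obtained in \cite{JM,LLLM} under stronger convexity assumptions; in
\cite{LLLM} the Browder--Minty theorem is applied to \eqref{eq:mub} at a fixed time.
The probabilistic approach of \cite{HS} treats separated Lagrangians of quadratic growth.
We know of no proof shorter than that of \cite{K} in its generality.

Our tools are classical. The treatment of the variational inequality is due to Minty
\cite{Minty} and Fan \cite{Fan}, see also \cite{BNS}. Minty's method was brought to Mean Field
Games in \cite{FG}. Equilibria are written as variational inequalities on measures in
\cite{ABS,BEVZ1,BEVZ2}, mainly with a view to algorithms. Relaxed controls, their truncation,
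and the linear form of the dynamics are used in \cite{Lacker,DLT}. Estimating a value function by
translating trajectories is standard in control theory \cite[Chapter IV]{FS}.
From \cite{K} we take the comparison with a population at rest, \eqref{eq:rest} below,
and the change of variable from controls to drifts. The uniqueness argument is that of
\cite{LL}, adapted to MFGC as in \cite{CL,K}. All these steps are proved here:
no result of \cite{K} is used.

\subsection*{Organization of the paper}
Section \ref{sec:ass} contains the assumptions and the results.
Section \ref{sec:cex} gives the counterexamples; it plays no role in the proof.
The game with bounded controls is solved in Section \ref{sec:bdd}, and estimates independent
of the bound are derived in Section \ref{sec:est}. Section \ref{sec:main} concludes.

\section{Assumptions}\label{sec:ass}

\subsection{Notations}
Sets of measures carry the topology of convergence against bounded continuous functions.
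We write $B_R$ for the closed ball of radius $R$ in $\RR^d$, $\cP_R$ for the set of
$\mu\in\cP(\RR^d\times\RR^d)$ carried by $\RR^d\times B_R$, and
\[
\cP_\infty=\bigcup_{R>0}\cP_R,\qquad \La_r(\mu)=\Big(\int|\al|^r\,d\mu(x,\al)\Big)^{1/r}.
\]
A function $u(t,x)$ is in $C^{0,1}$ if $u$ and $\nabla u=\nabla_xu$ are bounded and continuous.

The heat semigroup $S_t=e^{\nu t\Delta}$ satisfies
$\|\nabla S_t\psi\|_\infty\le c\,t^{-1/2}\|\psi\|_\infty$.
If $\phi$ is bounded and measurable and $u(T)\in C^1_b$, the equation
$-\partial_tu-\nu\Delta u=\phi$ has exactly one bounded continuous distributional solution.
It belongs to $C^{0,1}$ and is given by
\begin{equation}\label{eq:duh}
u(s)=S_{T-s}u(T)+\int_s^TS_{t-s}\phi(t)\,dt .
\end{equation}
We also use Gronwall's lemma in the following form: a bounded $h\ge0$ such that
$h(t)\le C\int_0^t(t-s)^{-1/2}h(s)\,ds$ vanishes. (Consider $\sup_te^{-\lambda t}h(t)$ for large $\lambda$.)
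Together with \eqref{eq:duh}, it gives
\begin{equation}\label{eq:gron}
w\in C^{0,1},\quad w(T)=0,\quad|\partial_tw+\nu\Delta w|\le C|\nabla w|\ \text{ a.e.}
\qquad\Longrightarrow\qquad w=0 .
\end{equation}

\begin{definition}\label{def:sol}
A solution to \eqref{eq:MFGC} consists of $u\in C^{0,1}$, $m\in C([0,T];\cP(\RR^d))$, $\mu_\al$ and $\mu_b$
with the following properties. The drift $-H_p$ and the source $f-H$ are bounded Borel functions of $(t,x)$,
\eqref{eq:HJB}--\eqref{eq:FP} hold in the sense of distributions,
\eqref{eq:mua}--\eqref{eq:mub} hold for every $t$, and \eqref{eq:BC} holds.
\end{definition}

This is \cite[Definition 2.1]{K}, with the boundedness that justifies integration by parts made explicit.
Under the hypotheses of the existence theorems, that boundedness is automatic by Lemma \ref{lem:static}
as soon as each $\mu_b(t)$ lies in $\cP_\infty$, which is the convention of \cite[paragraph 2.1]{K}.

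\subsection{Hypothesis}
We fix $C_0>0$ and $q'\in(1,\infty)$, and keep the labels of \cite{K}.
\begin{description}
\item[A1] $L$ is differentiable in $(x,\al)$. Together with these derivatives, it is continuous on
$[0,T]\times\RR^d\times\RR^d\times\cP_R$ for each $R$.
\item[A2] The supremum in \eqref{eq:H} is attained at exactly one point.
\item[A3] $\int\big(L(t,x,\al,\mu^1)-L(t,x,\al,\mu^2)\big)\,d(\mu^1-\mu^2)(x,\al)\ge0$ for all $t,\mu^1,\mu^2$.
\item[A4] $L(t,x,\al,\mu)\ge C_0^{-1}|\al|^{q'}-C_0(1+\La_{q'}(\mu)^{q'})$.
\item[A5] $|L|$ and $|L_x|$ are at most $C_0(1+|\al|^{q'}+\La_{q'}(\mu)^{q'})$.
\item[A6] $m_0$ has a finite second moment, and $\|f(t,\cdot,m)\|_{C^1}$, $\|g(\cdot,m)\|_{C^1}\le C_0$.
Moreover $f$ is Borel, and $f(t,x,\cdot)$, $g(x,\cdot)$ are continuous for the Wasserstein distance $W_1$
on measures with a finite second moment.
\item[U] $\int(f(t,x,m^1)-f(t,x,m^2))\,d(m^1-m^2)\ge0$ for all $t,m^1,m^2$, and likewise for $g$.
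\end{description}
We need A3 only on $\cP_\infty$. There, as in U, the integrand is understood to be integrable for both measures.
The continuity in A6 is used in \cite{K} without being listed. Conversely, \cite{K} assumes
$m_0\in C^{\beta_0}$ and $g\in C^{2+\beta_0}$, which we do not need.

The assumptions on the drift are the following. The first one includes the converse relation stated after it in \cite{K}.
\begin{description}
\item[B1] For each $t$, the formula $\mu_b=[(x,\al)\mapsto(x,b(t,x,\al,\mu_\al))]\#\mu_\al$ defines a bijection
of $\cP(\RR^d\times\RR^d)$, and $b(t,x,\cdot,\mu_\al)$ is a bijection of $\RR^d$ with inverse
$\al^*(t,x,\cdot,\mu_b)$. The map $\al^*$ has the regularity described in A1.
\item[B2] For some $q_0\in[0,q']$,
\[
|b|\le C_0\big(1+|\al|^{q_0}+\La_{q'}(\mu_\al)^{q_0}\big),\qquad
|\al^*|^{q_0}+|\al^*_x|^{q_0}\le C_0\big(1+|v|+\mathbf 1_{q_0\neq0}\La_{q'/q_0}(\mu_b)\big).
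\]
\end{description}
Under B1, the Lagrangian can be written as a function of the drift $v$:
\[
L^b(t,x,v,\mu_b)=L\big(t,x,\al^*(t,x,v,\mu_b),\mu_\al\big).
\]
In \cite[paragraph 6.4]{K}, general drifts are reduced to $b=\al$ by asserting that $L^b$ inherits A1--A5 from $L$.
Two of these properties are not inherited in general, so we have to name them.
\begin{description}
\item[B3] (i) $L^b$ satisfies A3.\qquad
(ii) $|L^b_x|\le C_0(1+|v|^r+\La_r(\mu_b)^r)$, where $r=q'/q_0$.
\end{description}
If $b=\al$, they are contained in A3 and A5. More generally, (i) follows from A3 when $b$ does not depend on $\mu_\al$.
Condition (ii) follows from the other assumptions when $b$ does not depend on $x$, or when $L$ is convex in $\al$,
see Lemma \ref{lem:transfer}.

\subsection{Main results}
\begin{theorem}\label{thm:base}
Let $b=\al$. Under A1--A6, system \eqref{eq:MFGC} has a solution, and $t\mapsto\mu(t)$ is continuous.
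Under A1--A3 and U, it has at most one solution.
\end{theorem}

\begin{theorem}\label{thm:gen}
Under A1, A2, A4--A6 and B1--B3, system \eqref{eq:MFGC} has a solution.
Under A1, A2, U, B1 and B3(i), it has at most one solution.
\end{theorem}

Theorem \ref{thm:base} is the content of \cite[Theorems 2.7 and 2.8]{K} on $\RR^d$. Applied to $L^b$, it gives
\cite[Corollary 6.3]{K}. Theorem \ref{thm:gen} is the pair of main results \cite[Theorems 2.2 and 2.3]{K},
with the step B3 of their proof turned into a hypothesis. This correction cannot be avoided.

\begin{proposition}\label{prop:cex}
There are data satisfying all the assumptions of \cite{K}, including U, for which:
\begin{itemize}
\item[(a)] B3(ii) holds and \eqref{eq:MFGC} has infinitely many solutions;
\item[(b)] B3(ii) holds and \eqref{eq:MFGC} has no solution;
\item[(c)] B3(i) holds and \eqref{eq:MFGC} has no solution.
\end{itemize}
\end{proposition}

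\subsection*{General outline}
Existence for $b=\al$ is proved in three steps.
\begin{description}
\item[I] For each $R$, there is an equilibrium with controls in $B_R$ (Proposition \ref{prop:eq}).
\item[II] Its value function is Lipschitz continuous in $x$, uniformly in $R$ (Lemma \ref{lem:lip}).
\item[III] For large $R$, the constraint is therefore inactive (Lemma \ref{lem:static} and paragraph \ref{ss:exi}).
\end{description}

\subsection*{Contribution}
One application of Fan's lemma replaces both Leray--Schauder arguments and their homotopies.
A translation replaces the Bernstein estimate. We do not pass through a torus,
and we need no parabolic regularity beyond \eqref{eq:duh}.
Growth estimates on $H$ and the convexity of $L$ are never derived, because they are not used.

\section{Counterexamples}\label{sec:cex}
Both applications in \cite[Section 3]{K} have $b=\al$, so the examples below do not affect them.
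In this section $T=1$, $q_0=1$, $m_0$ is the standard Gaussian, and $f,g$ do not depend on $m$.

\subsection{A drift depending on the law of the controls}
\begin{proof}[Proof of Proposition \ref{prop:cex} (a) and (b)]
Take $d=4$, $L=|\al|^2/2$, $g=\arctan x_1$ and $f=-\nu g''+(g')^2/2$. Let
\[
b=\big(\sqrt{1-z^2}\,\al_1+z\al_2,\ \al_2,\ \al_3+z,\ \al_4+\tfrac14-z^2\big),\qquad z=Z(t,\mu_\al),
\]
where $Z$ is continuous, takes values in $[-\frac12,\frac12]$, and depends on $\mu_\al$ only through the law of $(x,\al_2)$.
Since $b_2=\al_2$, we have $Z(t,\mu_\al)=Z(t,\mu_b)$. Hence B1 holds, and the other assumptions are clear. We compute
\[
H=\tfrac12|p|^2+zp_1p_2-zp_3-(\tfrac14-z^2)p_4 .
\]
Thus $g$ solves \eqref{eq:HJB} whatever $z(t)=Z(t,\mu_\al(t))$ is, and $u=g$ in any solution, by \eqref{eq:gron}.
The drift is then $(-g',-zg',z,\frac14-z^2)$.

Let $\chi$ be the projection of $\RR$ onto $[-\frac12,\frac12]$, and set $\Sigma(\mu)=-\int\chi((1+x_1^2)\al_2)\,d\mu$.
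Let $Y_i(\mu)$ be the root of $y\mapsto\int\arctan(x_i-y)\,d\mu$. These functions of $\mu$ are continuous.
With the above drift, the third and fourth marginals of $m(t)$ are Gaussian, and
\[
\Sigma(\mu_b(t))=z(t),\qquad Y_3(\mu_b(t))=y(t):=\int_0^tz,\qquad Y_4(\mu_b(t))=s(t):=\int_0^t(\tfrac14-z^2).
\]
If $Z=\Sigma$, every constant $z\in[-\frac12,\frac12]$ yields a solution. This proves (a).

For (b), let $\gamma(t,s)=s\dist((2-t)/s^2,\mathbb Z)$, with $\gamma(t,0)=0$, and take
$Z=\chi(\Sigma+\gamma(t,Y_4)-Y_3)$. A solution would satisfy $z=\chi(z+\gamma(t,s)-y)$, so
\begin{equation}\label{eq:bang}
z=\tfrac12\,\mathrm{sign}\big(\gamma(t,s)-y\big)\quad\text{wherever }y\ne\gamma(t,s).
\end{equation}
Note that $s$ and $s'$ lie in $[0,\frac14]$. On $\{s>0\}$, the derivative of $(2-t)/s^2$ is at most $-s^{-2}$. Hence
\[
\Big|\frac d{dt}\gamma(t,s(t))\Big|\ge\frac1s-\frac18>\frac12\ge|y'|\qquad\text{a.e. on }\{s>0\}.
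\]
Two locally Lipschitz functions have the same derivative almost everywhere on the set where they agree.
So $y\neq\gamma(t,s)$, and thus $s'=0$, a.e. on $\{s>0\}$. It follows that $s\equiv0$, that is, $|z|=\frac12$ a.e.
But now \eqref{eq:bang} gives $yy'\le0$. Hence $y\equiv0$ and $z=0$ a.e., a contradiction.
\end{proof}

\subsection{A drift depending on the state}
This example involves no interaction at all. It is suggested by the limited regularity of Hamilton--Jacobi
equations with rough coefficients, see \cite{CC}.

\begin{proof}[Proof of Proposition \ref{prop:cex} (c)]
Take $d=2$ and $q'=3/2$. The data depend on the state only through its first coordinate, denoted here by $x$.

\emph{First step: a gradient which blows up.}
For $\tau\ge0$ and $w\in\RR$, set $y=w+\tau$, $D=\tau^2+y^2$ and $\Xi(\tau,w)=w^3-\tau^7D^{-2}$. Away from the origin,
\[
\Xi_w=3w^2+4\tau^7yD^{-3}>0,\qquad-\tau^{-6}\Xi_\tau=(3\tau^2-4\tau y+7y^2)D^{-3}>0 .
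\]
(If $y<0$, then $4\tau^7|y|D^{-3}\le2\tau^2<3w^2$.) Define $w(t,x)$ by $\Xi(t^{1/7},w)=x$, and let $P=w_x$.
Then $P$ and $w_t$ are positive, smooth, homogeneous functions of $(\tau,w)\neq0$, of degrees $-2$ and $-6$.
Each $x$-derivative lowers the degree by $3$; in particular $w_{xx}$ has degree $-5$.
So, for small $c_1>0$, the function $8((w_t+\nu w_{xx})P^{-3}-c_1)$ is positive and bounded near $(t,x)=(0,0)$.
Multiplying it by a smooth cutoff equal to $1$ near that point gives a bounded $\lambda\ge0$, on whose support
$|\lambda_x|+|P_x|/P\le CP^{3/2}$. Let
\[
H(t,x,p)=c_1|p|^3+\lambda\,(p_1-P/2)_+^3 .
\]
Since $P\to\infty$ at $(0,0)$, the functions $H$, $H_p$, $H_x$ are continuous, and $|H_x|\le C|p|^{9/2}$.
Near $(0,0)$ we have $H(t,x,\nabla w)=w_t+\nu w_{xx}$.

Let $\bar u$ be the product of $w$ and a smooth compactly supported function of $x$ equal to $1$ near $0$.
Set $g=\bar u(1,\cdot)$ and $f=-\bar u_t-\nu\bar u_{xx}+H(t,x,\nabla\bar u)$.
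Then $g$ is smooth, and $f$, $f_x$ are bounded and continuous because $f$ vanishes near $(0,0)$.
By \eqref{eq:gron} on $[\ee,1]$, a solution $u\in C^{0,1}$ of \eqref{eq:HJB} would equal $\bar u$ for $t>0$.
This is impossible, as $\nabla\bar u$ is unbounded.

\emph{Second step: $H$ comes from admissible $L$ and $b$.}
The function $\ell(t,x,v)=\sup_p(-p\cdot v-H)$ is strictly convex in $v$ and comparable to $|v|^{3/2}$, and
$\ell,\ell_v,\ell_x$ are continuous. It equals $\ell_0(v)=c_2|v|^{3/2}$ when $v_1\ge0$ or $|v|$ is small.
Convexity and the bound on $H_x$ give
\[
\ell\le v\cdot\ell_v,\qquad|v||\ell_v|\le C\ell,\qquad|\ell_x|\le C|v|^{3/4}\ell .
\]
Fix $k>C$. Write each nonzero $v\in\RR^2=\mathbb C$ as $v=E(\sigma,\theta):=e^{\sigma+(k+i)\theta}$, with $\sigma\in\RR$ and $\theta\in[0,2\pi)$. Let
\[
\Theta=\theta+\tfrac2{3k}\log(\ell/\ell_0),\qquad\text{so that}\qquad\ell(t,x,v)=\ell_0(E(\sigma,\Theta)).
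\]
We have $\partial_\theta\Theta=\frac2{3k}\partial_\theta\log\ell\ge\frac2{3k}(k-C)>0$, and $\Theta=\theta$ outside
$[\frac\pi2,\frac{3\pi}2]$. Choose a smooth family of increasing diffeomorphisms $\psi_\sigma$ of $[0,2\pi]$, equal to the identity
for $\sigma\le0$ and in a fixed neighborhood of the endpoints, with $\psi_\sigma'\le Ce^{-\sigma}$ on $[\frac\pi2,\frac{3\pi}2]$. Define
\[
\al^*(t,x,v)=E(\sigma,\psi_\sigma(\Theta)),\qquad L\big(E(\sigma,\psi_\sigma(\theta))\big)=\ell_0(E(\sigma,\theta)).
\]
Near $v=0$ and near the positive real axis, these are the identity and $\ell_0$.
Thus $L=L(\al)$ is $C^1$ and comparable to $|\al|^{3/2}$. The map $\al^*(t,x,\cdot)$ is a $C^1$ bijection,
$|\al^*|$ is comparable to $|v|$, and $|\al^*_x|\le C|v|e^{-\sigma}|\Theta_x|\le C|v|^{3/4}$.
Let $b$ be its inverse. Then $L^b=\ell$, the Hamiltonian is $H$, and all the assumptions of \cite{K} hold.
\end{proof}

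\section{The game with bounded controls}\label{sec:bdd}
Until paragraph \ref{ss:gen}, we take $b=\al$. We first identify $H_p$.
By A2, $H$ is finite, so $L$ is superlinear in $\al$ and the maximizer in \eqref{eq:H} is locally bounded in $p$.
Being unique, it is continuous in $p$. Its opposite is a subgradient of the convex function $H$, which is therefore
differentiable in $p$. In other words,
\begin{equation}\label{eq:gap}
\al\cdot p+L(t,x,\al,\mu)+H(t,x,p,\mu)\ge0,\quad\text{with equality if and only if }\al=-H_p(t,x,p,\mu).
\end{equation}

\subsection{Flows of states and controls}
Let $R>0$, $s\in[0,T)$ and $n\in\cP(\RR^d)$. We denote by $\cK_R(s,n)$ the set of \emph{flows} starting from $n$ at time $s$.
These are the Borel maps $[s,T]\ni t\mapsto\eta_t\in\cP_R$, up to equality a.e., whose first marginal
agrees for a.e. $t$ with a continuous curve $m^\eta_t$ such that
\begin{equation}\label{eq:flow}
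\int\vp\,dm^\eta_t=\int\vp\,dn+\int_s^t\!\!\int(\nu\Delta\vp+\al\cdot\nabla\vp)\,d\eta_\tau\,d\tau,
\qquad t\in[s,T],\ \vp\in C^2_b(\RR^d).
\end{equation}
Let $v(t,x)\in B_R$ be Borel. If $\eta_t=(\Id,v(t,\cdot))\#m^\eta_t$, a truncation of the test functions shows that
\eqref{eq:flow} is the Fokker--Planck equation with drift $v$ in the sense of distributions.
Such a flow exists for every $v$. Indeed, $dX_t=v(t,X_t)dt+\sqrt{2\nu}\,dW_t$ has a weak solution with $X_s\sim n$ by Girsanov's
theorem \cite[Proposition 5.3.6]{KS}, and we take the laws of $(X_t,v(t,X_t))$.

\begin{lemma}\label{lem:ibp}
Let $\eta\in\cK_R(s,n)$. For every bounded Borel $\psi$ and $t\in[s,T]$,
\begin{equation}\label{eq:mild}
\int\psi\,dm^\eta_t=\int S_{t-s}\psi\,dn+\int_s^t\!\!\int\al\cdot\nabla S_{t-\tau}\psi\,d\eta_\tau\,d\tau .
\end{equation}
If $u\in C^{0,1}$ solves $-\partial_tu-\nu\Delta u=\phi$ with $\phi$ bounded and Borel, then
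\begin{equation}\label{eq:ibp}
\int u(T)\,dm^\eta_T-\int u(s)\,dn=\int_s^T\!\!\int(\al\cdot\nabla u-\phi)\,d\eta_t\,dt .
\end{equation}
\end{lemma}
\begin{proof}
For $\psi\in C_c^\infty$, we get \eqref{eq:mild} by differentiating $\tau\mapsto\int S_{t-\tau}\psi\,dm^\eta_\tau$.
Both sides are integrals of $\psi$ against finite measures, so the identity extends to bounded Borel $\psi$.
Apply it to $\phi(t)$ and integrate in $t$, then add the identity for $u(T)$ at time $T$.
By Fubini's theorem and \eqref{eq:duh}, the result is \eqref{eq:ibp}.
\end{proof}

In the rest of this section and in the next one, we assume A1--A6. We set $\cK=\cK_R(0,m_0)$, and view its elements as measures
$\eta_t(dx,d\al)\,dt$ on $[0,T]\times\RR^d\times B_R$.

\begin{lemma}\label{lem:cpt}
The set $\cK$ is nonempty, convex and compact. If $\eta^k\to\eta$ in $\cK$, then $m^{\eta^k}_t\to m^\eta_t$ in $W_1$ for every $t$, and
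$\int h\,d\eta^k\to\int h\,d\eta$ for every bounded Borel $h(t,x,\al)$ which is continuous in $(x,\al)$.
\end{lemma}
\begin{proof}
Convexity holds because \eqref{eq:flow} is linear. The functions $\vp=|x|^2/(1+\ee|x|^2)$ satisfy
$\nu\Delta\vp+\al\cdot\nabla\vp\le2\nu d+R^2+\vp$. By Gronwall's lemma, the second moments of $m^\eta_t$ are bounded
uniformly in $\eta$ and $t$. Hence $\cK$ is tight.

Let $\eta^k\in\cK$ converge to a measure $\eta$. Its time marginal is the Lebesgue measure, so $\eta=\eta_t\,dt$.
By the Scorza-Dragoni theorem \cite[Chapter VIII]{ET}, $h$ is jointly continuous when $t$ is restricted to a compact set whose
complement has measure less than $\ee$. Replacing $h$ by a continuous extension with the same bound changes every integral by at most
$2\ee\|h\|_\infty$. Thus $\int h\,d\eta^k\to\int h\,d\eta$.
In particular, the right-hand side of \eqref{eq:flow} converges. With the moment bound, it follows that $m^{\eta^k}_t$ converges in $W_1$
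for each $t$, to a continuous curve $m_t$ which satisfies \eqref{eq:flow}. Finally, $m_t\,dt$ is the limit of $m^{\eta^k}_t\,dt$,
so it is the $(t,x)$-marginal of $\eta$. Hence $\eta\in\cK$.
\end{proof}

\subsection{Existence of an equilibrium}
Against a population $\mu\in\cK$, a flow $\eta\in\cK_R(s,n)$ has the cost $J_s=J^1_s+J^2_s$, where
\begin{align*}
J^1_s(\mu;\eta)&=\int_s^T\!\!\int L(t,x,\al,\mu_t)\,d\eta_t\,dt,\\
J^2_s(\mu;\eta)&=\int_s^T\!\!\int f(t,x,m^\mu_t)\,dm^\eta_t\,dt+\int g(x,m^\mu_T)\,dm^\eta_T .
\end{align*}
We omit the index when $s=0$. We shall use the following result \cite[Lemma 1]{Fan}.

\begin{theorem}[Ky Fan]
Let $\cK$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $F(\eta)\subset\cK$ be closed for each $\eta\in\cK$.
If the convex hull of any $\eta^1,\dots,\eta^k\in\cK$ is contained in $F(\eta^1)\cup\dots\cup F(\eta^k)$, then the sets $F(\eta)$ have a common point.
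\end{theorem}

\begin{proposition}\label{prop:eq}
There exists $\mu\in\cK$ such that $J(\mu;\mu)\le J(\mu;\eta)$ for all $\eta\in\cK$.
\end{proposition}
\begin{proof}
Both $J^1$ and $J^2$ are affine in their second argument. By Lemma \ref{lem:cpt}, $J^1$ is continuous in that argument.
Moreover $J^2$ is jointly continuous. Indeed, if $\mu^k\to\mu$, then by A6 the uniformly bounded and equi-Lipschitz functions
$f(t,\cdot,m^{\mu^k}_t)$ and $g(\cdot,m^{\mu^k}_T)$ converge locally uniformly. Therefore the sets
\[
F(\eta)=\big\{\mu\in\cK:\ J^1(\eta;\mu)-J^1(\eta;\eta)+J^2(\mu;\mu)-J^2(\mu;\eta)\le0\big\}
\]
are closed. If $\mu$ is a convex combination of $\eta^1,\dots,\eta^k$, then $J(\mu;\mu)\le J(\mu;\eta^i)$ for some $i$,
because $J(\mu;\cdot)$ is affine. Integrating A3 in time gives
\[
J^1(\eta^i;\mu)-J^1(\eta^i;\eta^i)\le J^1(\mu;\mu)-J^1(\mu;\eta^i),
\]
so $\mu\in F(\eta^i)$. By Fan's theorem, some $\mu$ belongs to all the sets $F(\eta)$.

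Given $\eta\in\cK$, let $\eta^\ee=(1-\ee)\mu+\ee\eta$. Dividing the inequality $\mu\in F(\eta^\ee)$ by $\ee$, we obtain
\[
J^1(\eta^\ee;\mu)-J^1(\eta^\ee;\eta)+J^2(\mu;\mu)-J^2(\mu;\eta)\le0 .
\]
As $\ee\to0$, $\eta^\ee_t\to\mu_t$ in $\cP_R$ for every $t$. We conclude by A1, A5 and dominated convergence.
\end{proof}

\subsection{The value function}
Let $\mu$ be given by Proposition \ref{prop:eq}, and write $m=m^\mu$. Let $H^R$ be defined by \eqref{eq:H}, with $\al$ restricted to $B_R$.

\begin{lemma}\label{lem:value}
There exists $u\in C^{0,1}$ such that
\[
-\partial_tu-\nu\Delta u+H^R(t,x,\nabla u,\mu_t)=f(t,x,m_t),\qquad u(T)=g(\cdot,m_T).
\]
It satisfies $\int u(s)\,dn=\min_{\eta\in\cK_R(s,n)}J_s(\mu;\eta)$ for all $(s,n)$.
Moreover, for a.e. $t$ and $\mu_t$-a.e. $(x,\al)$, the control $\al$ attains the maximum defining $H^R(t,x,\nabla u(t,x),\mu_t)$.
\end{lemma}
\begin{proof}
The function $H^R(t,x,p,\mu_t)$ is $R$-Lipschitz in $p$, and bounded for $p=0$.
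Consider the map which sends $u\in C^{0,1}$ to the right-hand side of \eqref{eq:duh}, with terminal value $g$ and source $f-H^R(\nabla u)$.
For the norm $\sup_te^{-\lambda(T-t)}\|u(t)\|_{C^1}$, its Lipschitz constant is at most $R\int_0^T(1+c\,t^{-1/2})e^{-\lambda t}dt$.
It is thus a contraction for large $\lambda$, and we let $u$ be its fixed point. By \eqref{eq:ibp},
\[
J_s(\mu;\eta)-\int u(s)\,dn=\int_s^T\!\!\int\big[\al\cdot\nabla u+L(t,x,\al,\mu_t)+H^R(t,x,\nabla u,\mu_t)\big]\,d\eta_t\,dt .
\]
The bracket is nonnegative on $B_R$, and vanishes exactly at the maximizers. A Borel maximizer $v(t,x)$ exists by the
measurable maximum theorem \cite[Theorem 18.19]{AB}, and a flow with drift $v$ makes the integral zero.
This gives the formula for $u$. The last assertion follows because $\mu$ minimizes $J(\mu;\cdot)$ on $\cK$.
\end{proof}

\section{A priori estimates}\label{sec:est}
We write $\La=\La_{q'}$. Constants $C$ and $K$ depend only on $C_0$, $q'$ and $T$, and not on $R$.
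Monotonicity enters through a single inequality. For $\rho\in\cP_\infty$ and $n\in\cP(\RR^d)$, assumptions A3, A4 and A5 give
\begin{equation}\label{eq:rest}
\int L(t,\cdot,\rho)\,d(\rho-n\otimes\delta_0)\ \ge\ \int L(t,\cdot,n\otimes\delta_0)\,d(\rho-n\otimes\delta_0)\ \ge\ C_0^{-1}\La(\rho)^{q'}-2C_0 .
\end{equation}

\begin{lemma}\label{lem:lip}
The function $u$ of Lemma \ref{lem:value} satisfies $\|\nabla u\|_\infty\le K$.
\end{lemma}
\begin{proof}
\emph{First step: the controls of the population.}
Let $\eta^0\in\cK$ be the flow with drift $0$. Since $J(\mu;\mu)\le J(\mu;\eta^0)$ and $|J^2|\le C_0(T+1)$, inequality \eqref{eq:rest} yields
\[
\int_0^T\big(C_0^{-1}\La(\mu_t)^{q'}-2C_0\big)\,dt\le J^1(\mu;\mu)-J^1(\mu;\eta^0)\le2C_0(T+1).
\]
Hence $\int_0^T\La(\mu_t)^{q'}dt\le C$.

\emph{Second step: translating an optimal flow.}
Fix $s<T$ and $x\in\RR^d$, and let $\eta$ be optimal in $\cK_R(s,\delta_x)$. It costs no more than the flow with drift $0$,
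whose cost is at most $C$ by A5, A6 and the first step. By A4, it follows that $\int_s^T\!\int|\al|^{q'}d\eta_t\,dt\le C$.
For $h\in\RR^d$, the image $\eta^h$ of $\eta$ under $(y,\al)\mapsto(y+h,\al)$ belongs to $\cK_R(s,\delta_{x+h})$.
The bounds on $L_x$, $f_x$ and $g_x$ then give
\begin{align*}
u(s,x+h)-u(s,x)&\le J_s(\mu;\eta^h)-J_s(\mu;\eta)\\
&\le C_0|h|\Big(1+\int_s^T\!\!\int\big(2+|\al|^{q'}+\La(\mu_t)^{q'}\big)\,d\eta_t\,dt\Big)\le K|h|.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:static}
For each $K$ there is $R(K)$, depending only on $K$, $C_0$ and $q'$, with the following property.
Let $t\in[0,T]$ and $\rho\in\cP_\infty$, let $p:\RR^d\to B_K$ be Borel, and set
\[
E=\{(x,\al):\ \al\cdot p(x)+L(t,x,\al,\rho)\le L(t,x,0,\rho)\}.
\]
If $\rho(E)=1$, then $E\subset\RR^d\times B_{R(K)}$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:rest} with $n$ the first marginal of $\rho$. We get $C_0^{-1}\La(\rho)^{q'}-2C_0\le K\La(\rho)$, which bounds $\La(\rho)$ since $q'>1$.
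On $E$, assumptions A4 and A5 give $C_0^{-1}|\al|^{q'}\le K|\al|+2C_0(1+\La(\rho)^{q'})$, which bounds $|\al|$.
\end{proof}

\section{Existence and Uniqueness Results}\label{sec:main}
Given $u$ and $m$, we say that $\rho\in\cP_\infty$ is \emph{consistent at time $t$} if
\[
\rho=\big(\Id,-H_p(t,\cdot,\nabla u(t,\cdot),\rho)\big)\#m_t .
\]

\begin{lemma}\label{lem:one}
Under A1--A3, at most one measure is consistent at a given time.
\end{lemma}
\begin{proof}
Let $\rho^i=(\Id,v^i)\#m_t$, $i=1,2$, be consistent, and write $L^i(x,\al)=L(t,x,\al,\rho^i)$.
Adding the optimality inequalities for $v^1(x)$ and $v^2(x)$ gives
\[
(L^1-L^2)(x,v^1(x))-(L^1-L^2)(x,v^2(x))\le0 ,
\]
and by A2 the inequality is strict where $v^1\neq v^2$. By A3, the integral of the left-hand side against $m_t$ is nonnegative.
Hence $v^1=v^2$ holds $m_t$-a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:base}: existence}\label{ss:exi}
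\emph{First step: the constraint is inactive.}
Let $K$ be given by Lemma \ref{lem:lip}, and carry out Section \ref{sec:bdd} with $R=R(K)$.
For a.e. $t$, the measure $\mu_t$ has first marginal $m_t$ and is carried by the maximizers over $B_R$.
These do at least as well as $\al=0$, so Lemma \ref{lem:static} applies to $\rho=\mu_t$ and $p=\nabla u(t,\cdot)$.
For every $x$, the maximizer over $\RR^d$ also does at least as well as $0$, and therefore lies in $B_R$.
Consequently, for a.e. $t$, we have $H^R=H$ at $(t,x,\nabla u(t,x),\mu_t)$ for all $x$, and $\mu_t$ is consistent by \eqref{eq:gap}.

\emph{Second step: from almost every time to every time.}
Let $t_k\to t$, and let $\rho^k\in\cP_R$ be consistent at time $t_k$. The sequence $(\rho^k)$ is tight, and any limit point $\rho\in\cP_R$ has first marginal $m_t$.
Along the corresponding subsequence, each $(x,\al)$ in the support of $\rho$ is a limit of points $(x_k,\al_k)$ in the support of $\rho^k$. These satisfy
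\[
\al_k\cdot\nabla u(t_k,x_k)+L(t_k,x_k,\al_k,\rho^k)\le\al'\cdot\nabla u(t_k,x_k)+L(t_k,x_k,\al',\rho^k)\qquad\text{for all }\al'\in\RR^d .
\]
By A1 this inequality passes to the limit, so $\rho$ is consistent at time $t$.

It follows that every time $t$ has a consistent measure $\mu(t)\in\cP_R$. It is unique by Lemma \ref{lem:one}, so the same argument shows that it
depends continuously on $t$. Also $\mu(t)=\mu_t$ for a.e. $t$.
By Lemma \ref{lem:static}, the drift $-H_p(t,x,\nabla u,\mu(t))$ takes its values in $B_R$. It has a closed graph, so it is continuous,
and $f-H$ is bounded by A5 and A6. Now \eqref{eq:HJB} is the equation of Lemma \ref{lem:value}, and \eqref{eq:FP} is \eqref{eq:flow}.
Thus $(u,m,\mu)$ is a solution. \qed

\subsection{Proof of Theorem \ref{thm:base}: uniqueness}
Let $(u^i,m^i,\mu^i)$, $i=1,2$, be solutions, with drifts $v^i$ bounded by $R$. Then $\mu^i\in\cK_R(0,m_0)$.
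Write $L^i,H^i,f^i,g^i$ for the data evaluated along the $i$-th solution, and set $w=u^1-u^2$.
By \eqref{eq:gap}, the function $G^i=\al\cdot\nabla u^i+L^i+H^i$ is nonnegative and vanishes exactly where $\al=v^i(t,x)$.
The function
\[
D=\al\cdot\nabla w+\partial_tw+\nu\Delta w=(G^1-G^2)-(L^1-L^2)-(f^1-f^2)
\]
is bounded for $\al\in B_R$. By A3 and U, for every $t$,
\[
\int D\,d(\mu^2_t-\mu^1_t)\ \ge\ \int G^1\,d\mu^2_t+\int G^2\,d\mu^1_t\ \ge\ 0 .
\]
By \eqref{eq:ibp}, applied to $w$ and to both flows, the time integral of the left-hand side equals $\int(g^1-g^2)\,d(m^2_T-m^1_T)$.
This is nonpositive by U. Hence $\mu^2_t=(\Id,v^1(t,\cdot))\#m^2_t$ for a.e. $t$.

The two flows therefore have the same drift $v^1$, and \eqref{eq:mild} gives, in total variation,
\[
\|m^1_t-m^2_t\|\le cR\int_0^t(t-\tau)^{-1/2}\|m^1_\tau-m^2_\tau\|\,d\tau .
\]
So $m^1=m^2$, and $\mu^1_t=\mu^2_t$ for a.e. $t$. At such times $|H^1-H^2|\le R|\nabla w|$, because $H$ is convex in $p$ and $|v^i|\le R$.
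Thus $u^1=u^2$ by \eqref{eq:gron}. Finally, $\mu^1_t=\mu^2_t$ for every $t$ by Lemma \ref{lem:one}. \qed

\medskip
Of A1, this proof and that of Lemma \ref{lem:one} use only the continuity of $L$ in $(x,\al)$.

\subsection{Proof of Theorem \ref{thm:gen}: general drifts}\label{ss:gen}
Under B1, the substitution $v=b(t,x,\al,\mu_\al)$ in \eqref{eq:H} gives
\[
H(t,x,p,\mu_\al)=\sup_{v\in\RR^d}\ -p\cdot v-L^b(t,x,v,\mu_b),
\]
and the maximizer is still unique. Moreover, \eqref{eq:mua} says precisely that $\mu_\al(t)$ corresponds to $\mu_b(t)$.
Hence $(u,m,\mu_\al,\mu_b)\mapsto(u,m,\mu_b)$ is a bijection between the solutions to \eqref{eq:MFGC} and those of the system
with Lagrangian $L^b$ and drift equal to the control.
Since $L^b$ is continuous in $(x,v)$, uniqueness follows from B3(i) and the previous paragraph.
Existence follows from B3, Theorem \ref{thm:base} and the first part of the next lemma.

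\begin{lemma}\label{lem:transfer}
Assume A1, A2, A4, A5, B1 and B2. Then $q_0>0$ and $r=q'/q_0>1$. With $r$ in place of $q'$ and a larger $C_0$,
the Lagrangian $L^b$ satisfies A1, A4 and the first bound in A5.

Moreover, B3(i) follows from A3 if $b$ does not depend on $\mu_\al$. Condition B3(ii) holds if $b$ does not depend on $x$,
or if $|L_\al|\le C(1+|\al|+\La_{q'}(\mu_\al))^{q'-1}$; the latter is true when $L$ is convex in $\al$.
\end{lemma}
\begin{proof}
If $q_0=0$ then $b$ is bounded, which contradicts B1. For $v=b(t,x,\al,\mu_\al)$, raising B2 to the power $r$ gives
\begin{equation}\label{eq:pow}
|v|^r\le C\big(1+|\al|^{q'}+\La_{q'}(\mu_\al)^{q'}\big),\qquad
|\al|^{q'}+|\al^*_x|^{q'}\le C\big(1+|v|^r+\La_r(\mu_b)^r\big).
\end{equation}
Integrating the second inequality against $\mu_b$, we get $\La_{q'}(\mu_\al)^{q'}\le C(1+\La_r(\mu_b)^r)$.
With A4 and A5, these three inequalities give both bounds on $L^b$.
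If $r=1$, then $L^b$ grows at most linearly and $H$ is infinite for large $p$, which contradicts A2.
By \eqref{eq:pow} and the continuity of $\al^*$, the map $(t,\mu_b)\mapsto\mu_\al$ is continuous from $[0,T]\times\cP_R$ into some $\cP_{R'}$.
So A1 follows from the chain rule.

If $b$ does not depend on $\mu_\al$, the same substitution turns the integral in A3 for $L$ into the one for $L^b$.
Next, $L^b_x=L_x+(\al^*_x)^TL_\al$. The second term vanishes if $b$ does not depend on $x$, and under the bound on $L_\al$ it is
controlled by Young's inequality and \eqref{eq:pow}. If $L$ is convex in $\al$, the bound on $L_\al$ follows from A5 on the ball of
center $\al$ and radius $1+|\al|+\La_{q'}(\mu_\al)$.
\end{proof}

\end{document}
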